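\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Invariant $L^p$ metrics and actions on $L^p$]{Invariant $L^p$ metrics\\
that do not come from actions on $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $1\leq p<\infty$, $p\neq 2$. We show that a countable group is amenable if
and only if each of its isometric actions on a subset of $L^p$ is induced by an
affine isometric action on an $L^p$ space. When $p=1$, it follows that an
invariant $L^1$ metric need not come from an invariant system of measured walls.
The counterexamples are built from random processes whose $k$-point marginals
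are invariant but belong to no invariant process. We also construct a nonzero
left-invariant $L^p$ pseudometric on a free group for which every equivariant
Lipschitz map into an $L^p$ space is constant.
\end{abstract}

\maketitle

\section{Introduction}
A group that acts by isometries on a subset of a Hilbert space also acts by
affine isometries on the closed affine span of that subset. This is why the
Haagerup property and property (T) can be stated either in terms of kernels or
in terms of actions. Our purpose is to determine what remains of this principle
when the Hilbert space is replaced by $L^p$. Throughout, $\Gamma$ is a countable
group, scalars are real, and an $L^p$ space is a space $L^p(\Omega,\mu)$ over an
arbitrary measure space, with $1\leq p<\infty$.

The distance between two indicator functions is determined by their joint
distribution, so we look first at a probabilistic form of the question. A
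\emph{process} on $\Gamma$ is a random element $\eta=(\eta_g)$ of $A^\Gamma$,
where $A$ is a finite set. It has \emph{invariant $k$-point marginals} if the
distribution of $(\eta_{hg_1},\ldots,\eta_{hg_k})$ is independent of $h$ for all
$g_1,\ldots,g_k$, and it is \emph{invariant} if this holds for every $k$.

\begin{theorem}\label{thm:process}
Fix an integer $k\geq 2$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is amenable, then every process with invariant $k$-point
marginals shares these marginals with an invariant process.
\item[(b)] If $\Gamma$ is not amenable, then there is a process $\eta$ with
invariant $k$-point marginals such that no invariant process $\eta'$ satisfies
\begin{equation}\label{eq:support}
\mathbb P(\eta_g=a,\ \eta_h=b)=0 \quad\Longrightarrow\quad
\mathbb P(\eta'_g=a,\ \eta'_h=b)=0
\end{equation}
for all $g,h$ in $\Gamma$ and $a,b$ in $A$.
\end{enumerate}
\end{theorem}

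Part (a) is the usual averaging argument. The point of (b) is that pairs of
sites already rule out invariance, although no set of $k$ sites shows any
departure from it.

To state the metric problem, we use the following terminology. All our metrics
are allowed to vanish on distinct points.

\begin{definition}
Let $\Gamma$ act on a set $X$. A metric $d$ on $X$ is an \emph{$L^p$ metric} if
$d(x,y)=\|f_x-f_y\|_p$ for some map $f$ from $X$ to an $L^p$ space. It is
\emph{invariant} if $d(gx,gy)=d(x,y)$ for all $g,x,y$. It is an
\emph{equivariant $L^p$ metric} if $f$ can be chosen so that
$f_{gx}=g\cdot f_x$ for some action of $\Gamma$ on the $L^p$ space by affine
isometries.
\end{definition}

The problem is whether every invariant $L^p$ metric is equivariant. The case
$p=1$ is of particular interest. The $L^1$ metrics are exactly those defined by
systems of measured walls, and actions on spaces with measured walls or on
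median spaces give rise to equivariant $L^1$ metrics; see \cite{CDH,CMV,CSV}.
By the work of Robertson and Steger \cite{RS}, the square root of an invariant
$L^1$ metric is always equivariant. Cornulier, Stalder, and Valette \cite{CSV}
showed that the metric itself comes from invariant measured walls when $\Gamma$
is amenable, and left the general case open. Averaging over an amenable group
works for every $p$, as in Naor and Peres \cite{NP}.

There is a linear version of the problem as well. When $p$ is not an even
integer, Hardin's extension theorem \cite{Hardin} implies that every isometric
representation on a closed subspace of $L^p$ is a subrepresentation of one on an
$L^p$ space. Bader, Furman, Gelander, and Monod \cite{BFGM} used this to pass
from property (T) to a spectral gap on such subspaces. Cheng \cite{Cheng} has
recently obtained the spectral gap for $p=4,6,\ldots$, where Hardin's theorem is
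not available.

Our main result settles both versions.

\begin{theorem}\label{thm:main}
Fix $1\leq p<\infty$, $p\neq 2$.
\begin{enumerate}
\item[(a)] Every invariant $L^p$ metric on every $\Gamma$-set is equivariant if
and only if $\Gamma$ is amenable. It suffices to consider $\Gamma$-sets with
finitely many orbits.
\item[(b)] Suppose that $p$ is an even integer. Every linear isometric
representation of $\Gamma$ on a closed subspace of an $L^p$ space embeds
isometrically in an isometric representation on an $L^p$ space if and only if
$\Gamma$ is amenable.
\end{enumerate}
\end{theorem}

The proof relies on cases of equality, so it leaves open the possibility that
an invariant $L^p$ metric is always bi-Lipschitz equivalent to an equivariant
one. Our last result excludes this in a strong way.

\begin{theorem}\label{thm:lipschitz}
Fix $1\leq p<\infty$, $p\neq 2$. On the free group of countably infinite rank
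there is a left-invariant $L^p$ metric $d\neq 0$ such that the only equivariant
$L^p$ metric $d'$ with $d'\leq d$ is $d'=0$.
\end{theorem}

For $p=1$, this gives a homogeneous subset of $L^1$ from which every equivariant
Lipschitz map to a median space is constant, even though the square root of its
metric is equivariant.

The three theorems are proved in Sections~\ref{sec:process}, \ref{sec:metrics},
and \ref{sec:lipschitz}, respectively, each from the one before it. The freedom
to choose $k$ in Theorem~\ref{thm:process} will be important: we need $k=2$ for
Theorem~\ref{thm:main} (a), $k=p$ for Theorem~\ref{thm:main} (b), and $k=4$ for
Theorem~\ref{thm:lipschitz}.

\section{Processes with invariant marginals}\label{sec:process}

\subsection{A system without invariant random solutions}
Suppose that $\Gamma$ is not amenable. Then there are a finite subset $S$ of
$\Gamma$ and a map $\varphi\colon\Gamma\to\Gamma$ such that every point has
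exactly two preimages and $g^{-1}\varphi(g)$ is in $S$ for every $g$ (see
\cite[Thm.~4.9.2]{CC}). Fix a prime $q>|S|$. We consider unknowns $s_x$ in the
field $\mathbb F_q$, indexed by $x=(g,\sigma)$ in $\Gamma\times S$, and impose
for every $g$ the constraints
\begin{equation}\label{eq:system}
\begin{aligned}
s_{g,\sigma}&\neq a && \text{for } \sigma\in S \text{ and }
a\in\mathbb F_q\setminus\{0,1\},\\
\textstyle\sum_{\sigma\in S}s_{g,\sigma}&\neq a && \text{for }
a\in\mathbb F_q\setminus\{1\},\\
\textstyle\sum_{\sigma\in S}s_{g\sigma^{-1},\sigma}&\neq a && \text{for }
a\in\mathbb F_q\setminus\{2\}.
\end{aligned}
\end{equation}
Each constraint $c$ has the form $\ell_c(s)\neq a_c$ with $\ell_c$ linear. The
finitely many constraints at $g$ involve only unknowns in $gK\times S$, where
$K:=\{1\}\cup S^{-1}$, and left translation by $h$ carries them to the
constraints at $hg$.

\begin{lemma}\label{lem:system}
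The system \eqref{eq:system} has a solution, but there is no $\Gamma$-invariant
probability measure on the set of solutions.
\end{lemma}

\begin{proof}
We get a solution by setting $s_{g,\sigma}=1$ if $\varphi(g)=g\sigma$ and
$s_{g,\sigma}=0$ otherwise. In any solution, all unknowns are $0$ or $1$, and
since $q>|S|$, the two sums in \eqref{eq:system} are equal to $1$ and $2$ as
integers. Under an invariant measure, they would have the same expectation.
\end{proof}

\subsection{Concealing a solution}
We will encode a solution at random, so that the encoding can be verified by
comparing its entries in pairs, while any $k$ entries reveal nothing about the
solution. This idea comes from zero-knowledge proofs. Our encoding is a variant
of the randomized tableaux of Kilian \cite{Kilian} and of Dwork, Feige, Kilian,
Naor, and Safra \cite{DFKNS}; see also \cite{ISW}.

Set $N:=k+1$ and fix a solution $s$. We make the following random choices, all
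of them independently. For each unknown $x$, choose \emph{shares}
$(s_{x,1},\ldots,s_{x,N})$ uniformly among the vectors in $\mathbb F_q^N$ with
sum $s_x$. For each constraint $c$ and each $1\leq i\leq N$, choose
$\theta^c_i$ uniformly in $\mathbb F_q\setminus\{0\}$ and
$r^c_{i,1},\ldots,r^c_{i,N-1}$ uniformly in $\mathbb F_q$. Put
$r^c_{i,0}=r^c_{i,N}=0$, and define for $1\leq i,j\leq N$
\begin{align}
v^c_{0,j}&=\ell_c\big((s_{x,j})_x\big)-a_c\mathbf 1_{\{j=1\}},
\label{eq:first}\\
v^c_{i,j}&=\theta^c_i\,v^c_{i-1,j}+r^c_{i,j}-r^c_{i,j-1}. \label{eq:step}
\end{align}
Summing over $j$, we find that
\begin{equation}\label{eq:rowsum}
\sum_{j=1}^N v^c_{i,j}=\theta^c_i\cdots\theta^c_1\,\big(\ell_c(s)-a_c\big)
\end{equation}
for $0\leq i\leq N$. Hence every row $v^c_i:=(v^c_{i,1},\ldots,v^c_{i,N})$ has
a nonzero sum, and in particular
\begin{equation}\label{eq:last}
v^c_{N,1}+\cdots+v^c_{N,N}\neq 0.
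\end{equation}

By a \emph{check} we mean one instance of \eqref{eq:first}, \eqref{eq:step}, or
\eqref{eq:last}. The \emph{record} of a check is the finite list of values of
the variables that occur in it.

\begin{lemma}\label{lem:conceal}
The joint distribution of the records of at most $k$ checks does not depend on
the solution $s$.
\end{lemma}

\begin{proof}
Each check has at most one index $i$ and at most one index $j$. Since $N>k$, we
can choose $i_0$ and $j_0$ in $\{1,\ldots,N\}$ so that none of the given checks
has $i=i_0$ and none has $j=j_0$. Consider the following data:
\begin{enumerate}
\item[(i)] the shares $s_{x,j}$ with $j\neq j_0$;
\item[(ii)] the variables $\theta^c_i$ and $r^c_{i,j}$ with $i\neq i_0$;
\item[(iii)] the rows $v^c_{i_0}$.
\end{enumerate}
The records of the given checks of type \eqref{eq:first}, and of type
\eqref{eq:step} with $i<i_0$, can be computed from (i) and (ii). The remaining
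records can be computed from (ii) and (iii). These computations do not involve
$s$.

The variables in (i) and (ii) are independent and uniformly distributed,
whatever $s$ is. Now condition on all the shares and on (ii). Then
$v^c_{i_0-1}$ is a fixed vector with nonzero sum. We obtain $v^c_{i_0}$ by
multiplying it by a uniform nonzero scalar and adding an independent uniform
vector with sum zero. Thus the rows in (iii) are conditionally independent, and
each is uniform among the vectors with nonzero sum. The joint distribution of
(i), (ii), and (iii) is therefore the same for every solution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:process}}
For part (a), note that the probability measures on $A^\Gamma$ with the given
$k$-point marginals form a non-empty, compact, convex, $\Gamma$-invariant set.
If $\Gamma$ is amenable, then this set contains a fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:process} \textup{(b)}]
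The checks are indexed by $\Gamma\times B$ for a finite set $B$, in such a way
that the check $(g,\beta)$ belongs to a constraint at $g$ and $\Gamma$ acts on
the first coordinate. Let $\xi_{g,\beta}$ be its record. Set $W:=KK^{-1}$. Since
$\Gamma$ is infinite, we can choose elements $\gamma_\beta$ of $\Gamma$ such
that $\gamma_\beta^{-1}\gamma_{\beta'}$ is not in $W^{k|B|}$ for
$\beta\neq\beta'$. We define a process with a finite alphabet by
\[\eta_g:=(\xi_{g\gamma_\beta,\beta})_{\beta\in B}.\]

Fix $g_1,\ldots,g_k$. Join two of the points $g_i\gamma_\beta$, say $g$ and $h$,
if $gK$ meets $hK$, or equivalently if $g^{-1}h$ is in $W$. There are at most
$k|B|$ points, so by the choice of the $\gamma_\beta$, a connected component
contains $g_i\gamma_\beta$ for at most one $\beta$ for each $i$. Each component
therefore carries at most $k$ of the checks recorded in
$(\eta_{g_1},\ldots,\eta_{g_k})$. Different components use disjoint sets of
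random choices, so they are independent. By Lemma~\ref{lem:conceal}, the
distribution of $(\eta_{g_1},\ldots,\eta_{g_k})$ does not depend on $s$. A
translate of $\eta$ is distributed as the process built from the corresponding
translate of $s$, which is again a solution. Hence $\eta$ has invariant
$k$-point marginals.

Suppose next that $\eta'$ is an invariant process satisfying
\eqref{eq:support}. Let $\xi'_{g,\beta}$ be the $\beta$th coordinate of
$\eta'_{g\gamma_\beta^{-1}}$. By \eqref{eq:support}, almost surely each of these
records satisfies its check, and any two of them agree on the variables they
have in common. They thus assign values to all the variables, and
\eqref{eq:first}, \eqref{eq:step}, and \eqref{eq:last} hold for these values.
Let $s'_x$ be the sum of the values assigned to the shares of $x$. Then
\eqref{eq:rowsum} holds with $s'$ in place of $s$, so \eqref{eq:last} shows that
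$\ell_c(s')\neq a_c$ for every $c$. The passage from $\eta'$ to $s'$ commutes
with left translations. Hence $s'$ is an invariant random solution, in
contradiction to Lemma~\ref{lem:system}.
\end{proof}

\section{Invariant \texorpdfstring{$L^p$}{Lp} metrics and amenability}
\label{sec:metrics}

\subsection{A reformulation and the amenable case}
A metric $d$ on a $\Gamma$-set $X$ is an equivariant $L^p$ metric if and only if
there are a linear isometric representation $\pi$ on an $L^p$ space and vectors
$c(x,y)$ in this space such that $\|c(x,y)\|_p=d(x,y)$ and
\begin{equation}\label{eq:cocycle}
c(x,y)+c(y,z)=c(x,z),\qquad c(gx,gy)=\pi(g)c(x,y).
\end{equation}
In one direction, take $c(x,y)=f_x-f_y$ and let $\pi$ be the linear part of the
action. In the other, fix $x_0$ and take $f_x=c(x,x_0)$ and
$g\cdot u=\pi(g)u+c(gx_0,x_0)$.

We will use several times that an ultraproduct of $L^p$ spaces is an $L^p$ space
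\cite{DCK}. One consequence is that a metric is an $L^p$ metric as soon as its
restrictions to finite sets are. Here is another.

\begin{lemma}\label{lem:cone}
Let $X$ be a countable $\Gamma$-set. The $p$th powers of the equivariant $L^p$
metrics on $X$ form a closed convex cone in $\mathbb R^{X\times X}$.
\end{lemma}

\begin{proof}
The relations \eqref{eq:cocycle} are preserved by scalar multiples, by $\ell^p$
direct sums, and by ultraproducts of sequences $c_n$ for which each $c_n(x,y)$
is bounded in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: Sufficiency]
This is the standard argument (compare \cite{NP}). Let $(F_n)$ be a left
F{\o}lner sequence, and let $d(x,y)=\|f_x-f_y\|_p$ be invariant. Define
$c_n(x,y)$ in $\ell^p(\Gamma;L^p)$ by
\[c_n(x,y)(h):=|F_n|^{-1/p}\,\mathbf 1_{F_n}(h)\,(f_{h^{-1}x}-f_{h^{-1}y}).\]
Then $\|c_n(x,y)\|_p=d(x,y)$, and the first relation in \eqref{eq:cocycle}
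holds. If $\lambda$ denotes left translation, then
\[\|\lambda(g)c_n(x,y)-c_n(gx,gy)\|_p^p
=\frac{|gF_n\triangle F_n|}{|F_n|}\,d(x,y)^p\longrightarrow 0.\]
Hence the sequences $c(x,y)=(c_n(x,y))_n$ satisfy \eqref{eq:cocycle} in an
ultrapower, which proves (a). In the setting of (b), let $X$ be the subspace and
$f$ the inclusion. Then $x\mapsto c(x,0)$ is a linear, isometric, and
equivariant embedding.
\end{proof}

\subsection{The nonamenable case}
We require the case of equality in Clarkson's inequality \cite{Lamperti}: if
$p\neq 2$, then
\begin{equation}\label{eq:clarkson}
\|u+v\|_p^p+\|u-v\|_p^p=2\|u\|_p^p+2\|v\|_p^p
\quad\Longleftrightarrow\quad uv=0.
\end{equation}
In particular, a linear isometry $T$ of an $L^p$ space onto itself and its
inverse both preserve disjointness of supports. They therefore match the
functions disjoint from $u$ with those disjoint from $Tu$, and the functions
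supported in $\{u\neq0\}$ with those supported in $\{Tu\neq0\}$. This means that
\begin{equation}\label{eq:band}
T\big(\mathbf 1_{\{u\neq 0\}}v\big)=\mathbf 1_{\{Tu\neq 0\}}Tv
\end{equation}
for all $u$ and $v$.

Let $\eta$ be a process as in Theorem~\ref{thm:process} (b), and set
\[X_\eta:=\{0,1\}\sqcup\big(\Gamma\times A\times\{+,-\}\big).\]
The group fixes $0$ and $1$ and acts on the other points by left translation.
Define a map from $X_\eta$ to $L^p(\mathbb P)$ by
\begin{equation}\label{eq:config}
f_0:=0,\qquad f_1:=1,\qquad f_{g,a,\pm}:=\pm\mathbf 1_{\{\eta_g=a\}},
\end{equation}
and let $d_\eta$ be the resulting $L^p$ metric. It is invariant, since it
depends only on the two-point marginals of $\eta$.

\begin{lemma}\label{lem:notequi}
If $p\neq 2$, then $d_\eta$ is not equivariant.
\end{lemma}

\begin{proof}
Suppose that $d_\eta$ is given by \eqref{eq:cocycle} in $L^p(\Omega,\mu)$, and
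set $u_x:=c(x,0)$. Since $0$ is fixed, $\pi(h)u_x=u_{hx}$. We write $w:=u_1$ and
$u_{g,a}:=u_{g,a,+}$, so that $w$ is an invariant unit vector.

We claim that
\begin{equation}\label{eq:disjoint}
\mathbb P(\eta_g=a,\ \eta_h=b)=0\quad\Longrightarrow\quad u_{g,a}\,u_{h,b}=0.
\end{equation}
The hypothesis gives
$\|u_{g,a}-u_{h,b,\pm}\|_p^p=\|u_{g,a}\|_p^p+\|u_{h,b}\|_p^p$. If $p>1$, then
$u_{h,b,-}=-u_{h,b}$ by strict convexity, because $0$ is a metric midpoint of
$u_{h,b,+}$ and $u_{h,b,-}$. The claim then follows from \eqref{eq:clarkson}. If
$p=1$, then $\|u_{g,a}\|_1+\|w-u_{g,a}\|_1=\|w\|_1$, so $u_{g,a}$ lies pointwise
between $0$ and $w$. The same is true of $u_{h,b}$, whence
$u_{g,a}u_{h,b}\geq0$. On the other hand,
$\|u_{g,a}-u_{h,b}\|_1=\|u_{g,a}\|_1+\|u_{h,b}\|_1$ forces
$u_{g,a}u_{h,b}\leq0$. This proves \eqref{eq:disjoint}.

Let $E_{g,a}:=\{u_{g,a}\neq0\}$, and let $\nu$ be the probability measure
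$|w|^p\,d\mu$. Then
\[1-\nu(E_{g,a})\leq\|w-u_{g,a}\|_p^p=1-\mathbb P(\eta_g=a).\]
For fixed $g$, the sets $E_{g,a}$ are almost disjoint by \eqref{eq:disjoint},
so they partition $\Omega$ up to a $\nu$-null set. We define a process $\eta'$
on $(\Omega,\nu)$ by setting $\eta'_g=a$ on $E_{g,a}$. It satisfies
\eqref{eq:support}, again by \eqref{eq:disjoint}. Finally, \eqref{eq:band} gives
\[\pi(h)\big(\mathbf 1_{E_{g_1,a_1}}\cdots\mathbf 1_{E_{g_n,a_n}}w\big)
=\mathbf 1_{E_{hg_1,a_1}}\cdots\mathbf 1_{E_{hg_n,a_n}}w\]
for every $n$. Taking norms, we see that $\eta'$ is invariant, which contradicts
the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: Necessity]
Suppose that $\Gamma$ is not amenable. Part (a) follows from
Lemma~\ref{lem:notequi}, since $X_\eta$ has finitely many orbits. For part (b),
choose $\eta$ with $k=p$, and let $Y$ be the closed linear span of the functions
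\eqref{eq:config}. Since $p$ is even,
\[\Big\|\sum_x t_xf_x\Big\|_p^p=\sum_{x_1,\ldots,x_p}t_{x_1}\cdots t_{x_p}\,
\mathbb E\big(f_{x_1}\cdots f_{x_p}\big)\]
depends only on the $p$-point marginals of $\eta$. Hence $f_x\mapsto f_{gx}$
defines a linear isometric representation on $Y$. If it embedded in an isometric
representation on an $L^p$ space, then $d_\eta$ would be equivariant.
\end{proof}

\section{An \texorpdfstring{$L^p$}{Lp} metric without equivariant Lipschitz
maps}\label{sec:lipschitz}

\subsection{Overview and a basic inequality}
In this section, $\Gamma$ is the free group on two generators and $\eta$ is a
process as in Theorem~\ref{thm:process} (b) with $k=4$. We first show that an
equivariant metric below $d_\eta$ must shorten a certain list of pairs by a
definite factor. We then glue together rescaled copies of $X_\eta$, so that the
two points of any pair in a copy are the ends of a straight segment made up of
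such a list. The loss is then incurred infinitely many times. Recursive
substitution of this kind is familiar from the diamond graphs \cite{NR}.

\begin{lemma}\label{lem:loss}
There are a number $\kappa<1$ and pairs $e_1,\ldots,e_n$ of points of $X_\eta$,
not necessarily distinct, such that $R:=\sum_{i=1}^n d_\eta(e_i)$ is positive
and
\[\sum_{i=1}^n d'(e_i)\leq\kappa MR\]
whenever $M\geq 0$ and $d'$ is an equivariant $L^p$ metric with
$d'\leq Md_\eta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone}, Lemma~\ref{lem:notequi}, and the Hahn--Banach theorem,
there is an inequality
\[\sum_i\alpha_i\,d'(e_i)^p\leq\sum_j\beta_j\,d'(e'_j)^p,\]
with finitely many terms and positive coefficients, that holds for every
equivariant $d'$ and fails for $d_\eta$. We may discard the $e_i$ with
$d_\eta(e_i)=0$. Let $\lambda_i$ be proportional to $\alpha_id_\eta(e_i)^p$ with
$\sum_i\lambda_i=1$. If $d'\leq Md_\eta$ is equivariant, then
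\[\sum_i\lambda_i\frac{d'(e_i)}{d_\eta(e_i)}
\leq\bigg(\sum_i\lambda_i\frac{d'(e_i)^p}{d_\eta(e_i)^p}\bigg)^{1/p}
\leq M\bigg(\frac{\sum_j\beta_j\,d_\eta(e'_j)^p}
{\sum_i\alpha_i\,d_\eta(e_i)^p}\bigg)^{1/p}=:\kappa_0M,\]
where $\kappa_0<1$. Choose positive integers $n_i$ such that the numbers
$\lambda_i'$ proportional to $n_id_\eta(e_i)$ with $\sum_i\lambda_i'=1$ satisfy
$\sum_i|\lambda_i-\lambda_i'|\leq(1-\kappa_0)/2$. All the ratios
$d'(e_i)/d_\eta(e_i)$ lie in $[0,M]$. Hence the list in which $e_i$ is repeated
$n_i$ times has the required property with $\kappa=(1+\kappa_0)/2$.
\end{proof}

\subsection{Gluing along pairs of points}
A \emph{configuration} is a map $f$ from a countable set $Y$ to an $L^p$ space.
The \emph{law} of a tuple $(y_1,\ldots,y_m)$ is the functional
\[\Phi\longmapsto\int\Phi(f_{y_1},\ldots,f_{y_m})\,d\mu,\]
defined on the continuous functions $\Phi$ on $\mathbb R^m$ that satisfy
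\begin{equation}\label{eq:homog}
\Phi(sz_1+t,\ldots,sz_m+t)=|s|^p\,\Phi(z_1,\ldots,z_m)
\end{equation}
for all real $s$ and $t$. Laws determine distances, and they are unchanged when
the same function is subtracted from every $f_y$.

The following operation is an $L^p$ form of the $2$-sum of cut metrics
\cite{DL}. Let $f\colon Y\to L^p(\Omega,\mu)$ and
$f'\colon Y'\to L^p(\Omega',\mu')$ be configurations, and let $(a,b)$ and
$(a',b')$ be pairs in $Y$ and $Y'$ of the same length $\delta$. We normalize so
that $f_a=0$ and $f'_{a'}=0$, and assume first that $\delta>0$. On
$U:=\{f_b\neq0\}$, put $\rho_y:=f_y/f_b$ and $dP:=\delta^{-p}|f_b|^p\,d\mu$, so
that $P$ is a probability measure. Define $U'$, $\rho'$, and $P'$ in the same
way. The \emph{glued configuration} on $Y\sqcup Y'$ lives on the disjoint union
of the three measure spaces
\[(U\times U',\delta^pP\otimes P'),\qquad(\Omega\setminus U,\mu),\qquad
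(\Omega'\setminus U',\mu'),\]
and it is given by $y\mapsto(\rho_y,f_y,0)$ and
$y'\mapsto(\rho'_{y'},0,f'_{y'})$. If $\delta=0$, we omit the first space and
read $\rho'=0$ below. The construction is symmetric in $f$ and $f'$, and it
identifies $a$ with $a'$ and $b$ with $b'$.

Consider a tuple in $Y\sqcup Y'$ that includes $a,b,a',b'$, and write a point of
the corresponding space $\mathbb R^m$ as $(z,z')$. By \eqref{eq:homog}, the law
of this tuple takes $\Phi$ to
\begin{equation}\label{eq:law}
\int_\Omega\mathbb E'\,\Phi\big(f,\ f_a+(f_b-f_a)\rho'\big)\,d\mu
+\int_{\Omega'\setminus U'}\Phi(0,f')\,d\mu',
\end{equation}
where $\mathbb E'$ is the expectation with respect to $P'$. In this form, the
normalization $f_a=0$ is not needed.

\begin{lemma}\label{lem:glue}
The glued configuration has the following properties.
\begin{enumerate}
\item[(i)] The law of a tuple that includes $a,b,a',b'$ depends only on the laws
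of its parts in $Y$ and in $Y'$.
\item[(ii)] Tuples contained in $Y$ or in $Y'$ keep their laws.
\item[(iii)] If two configurations $f'$ and $f''$ are glued to pairs in $Y$,
then the resulting laws do not depend on which one is glued first.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $z\mapsto\mathbb E'\,\Phi(z,z_a+(z_b-z_a)\rho')$ satisfies
\eqref{eq:homog}, and it is continuous by dominated convergence. Thus
\eqref{eq:law} depends on $f$ only through the law of the part in $Y$, and (i)
follows by symmetry. For (ii), take $\Phi$ independent of $z'$ and use symmetry
again. For (iii), let $f''$ be glued to the pair $(\tilde a,\tilde b)$ in $Y$.
Two applications of \eqref{eq:law}, in either order, give
\begin{multline*}
\int_\Omega\mathbb E'\mathbb E''\,\Phi\big(f,\ f_a+(f_b-f_a)\rho',\
f_{\tilde a}+(f_{\tilde b}-f_{\tilde a})\rho''\big)\,d\mu\\
+\int_{\Omega'\setminus U'}\Phi(0,f',0)\,d\mu'
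+\int_{\Omega''\setminus U''}\Phi(0,0,f'')\,d\mu''.
\end{multline*}
This proves the lemma.
\end{proof}

We now glue along a tree on which a group acts. Let $Q$ be a countable connected
graph with oriented edges, where loops and multiple edges are allowed. Suppose
that each vertex $v$ carries a countable group $G_v$ and a configuration on a
$G_v$-set $Y_v$ for which the laws of all $4$-tuples are $G_v$-invariant.
Suppose also that each edge $e$, from $v$ to $v'$, carries a pair $(a_e,b_e)$ in
$Y_v$ and a pair $(a'_e,b'_e)$ in $Y_{v'}$ of the same length.

Fix a spanning tree of $Q$. Let $G$ be the free product of the groups $G_v$ and
of a free group with one generator $\tau_e$ for each edge outside the spanning
tree, and set $\tau_e=1$ for the other edges. The graph with vertices $(v,gG_v)$
and with an edge $(e,g)$ joining $(v,gG_v)$ to $(v',g\tau_eG_{v'})$ is a tree,
namely the Bass--Serre tree \cite[Ch.~I.5]{Serre}. The group $G$ acts on
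\[Y:=\bigsqcup_v G\times_{G_v}Y_v,\]
which consists of one \emph{piece} $gY_v$ for each vertex of this tree.

\begin{lemma}\label{lem:tree}
There is a $G$-invariant $L^p$ metric $d$ on $Y$ that restricts to the given
metric on each $Y_v$ and satisfies
$d(a_e,\tau_ea'_e)=d(b_e,\tau_eb'_e)=0$ for every edge $e$.
\end{lemma}

\begin{proof}
Choose a representative $g$ of each coset $gG_v$, and use it to transfer the
configuration from $Y_v$ to $gY_v$. By assumption, the laws of $4$-tuples in
$gY_v$ do not depend on this choice, so they are preserved by $G$. Along the
edge $(e,g)$ of the tree, we glue the pair $(ga_e,gb_e)$ to the pair
$(g\tau_ea'_e,g\tau_eb'_e)$.

Given a finite subtree, we carry out these gluings one at a time. Interchanging
two consecutive gluings does not affect the resulting laws. Indeed, either they
concern four different configurations, or they have one configuration in common
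and Lemma~\ref{lem:glue} (iii) applies; the later gluings preserve equality of
laws by (i). Hence the laws are independent of the order. By (ii), they do not
change when the subtree is enlarged. We therefore get a well-defined metric $d$
on $Y$ with the stated restrictions and identifications. It is an $L^p$ metric,
since this is true on each finite subset.

To compute $d(x,y)$, we need only glue the pieces on the path from the piece of
$x$ to the piece of $y$, and we may do so in this order. In each piece at most
four points matter: the pair through which the path enters, or else $x$, and the
pair through which it leaves, or else $y$. By (i) and induction along the path,
$d(x,y)$ is determined by the laws of these tuples. Since $G$ preserves these
laws and permutes the gluings, $d$ is invariant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lipschitz}}
Let $e_1,\ldots,e_n$, $R$, and $\kappa$ be as in Lemma~\ref{lem:loss}, and let
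$\mathcal T$ be the countable multiplicative group generated by $R$ and the
nonzero values of $d_\eta$. For each $t$ in $\mathcal T$, the graph $Q$ has two
vertices:
\begin{itemize}
\item $X_t$ is a copy of $X_\eta$ with the group $\Gamma$ and the configuration
$tf$, where $f$ is given by \eqref{eq:config}. The laws of its $4$-tuples are
invariant, because $\eta$ has invariant $4$-point marginals.
\item $I_t$ is the set $\{0,1,\ldots,n\}$ with the trivial group and the
configuration in $\mathbb R$ that sends $i$ to $t\sum_{j\leq i}d_\eta(e_j)$.
\end{itemize}
Fix a point $x_*$ in $X_1$. There are three kinds of edges:
\begin{enumerate}
\item[(E1)] for $1\leq i\leq n$, the pair $(i-1,i)$ in $I_t$ is matched with
the pair $e_i$ in $X_t$;
\item[(E2)] each pair $(x,y)$ in $X_t$ with $d_\eta(x,y)>0$ is matched with the
pair $(0,n)$ in $I_{t'}$, where $t'=td_\eta(x,y)/R$;
\item[(E3)] for each point $x$ of each $X_t$ and each $I_t$, the pair $(x,x)$ is
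matched with the pair $(x_*,x_*)$.
\end{enumerate}
Matched pairs have equal lengths, and $Q$ is connected by (E3). Let $G$, $Y$,
and $d$ be as in Lemma~\ref{lem:tree}. Then $G$ is a free group of countably
infinite rank, and $d\neq0$.

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
By (E3), every point of $Y$ is at distance zero from the orbit of $x_*$. Hence
$(g,h)\mapsto d(gx_*,hx_*)$ is a nonzero left-invariant $L^p$ metric on $G$, and
$G$ and $Y$ become the same metric $G$-space when points at distance zero are
identified. It is therefore enough to show that an equivariant $L^p$ metric $d'$
on $Y$ with $d'\leq d$ vanishes. Since $d'$ is invariant and vanishes where $d$
does, matched pairs have the same $d'$-length.

Let $M\leq1$ be the least nonnegative number such that $d'\leq Md$ on every
$X_t$. Fix $x$ and $y$ in $X_t$ with $d(x,y)>0$, and let $t'$ be as in (E2).
Using (E2), the triangle inequality in $I_{t'}$, and (E1), we get
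\[d'(x,y)\leq\sum_{i=1}^n d'(e_i),\]
where the pairs $e_i$ are taken in $X_{t'}$. The restriction of $d'$ to $X_{t'}$
is equivariant for the copy of $\Gamma$ at that vertex, and it is at most
$Mt'd_\eta$. Lemma~\ref{lem:loss} now yields
\[d'(x,y)\leq\kappa Mt'R=\kappa M\,d(x,y).\]
Thus $M\leq\kappa M$, so $M=0$. This shows that $d'$ vanishes on each $X_t$, and
then by (E1) on each $I_t$. By invariance, it vanishes on every piece. Adjacent
pieces contain points at distance zero and the tree is connected, so $d'=0$.
\end{proof}

Theorem~\ref{thm:main} covers all nonamenable groups but uses several orbits,
while Theorem~\ref{thm:lipschitz} uses one orbit of one particular group. We do
not know the answer to the following question.

\begin{problem}
Does every nonamenable group carry a left-invariant $L^1$ metric that is not
equivariant?
\end{problem}

\end{document}
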